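\documentclass[10pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage[top=3.5cm, bottom=3.5cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{slashed}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\pd}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exact universality of tunnelling at a Killing horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the complex path approach, the Hawking temperature is read from the continuation of a wave through the horizon.
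Its independence of the type of particle is usually shown by reducing each field equation to the Hamilton--Jacobi equation of a scalar.
This reduction holds at leading order in $\hbar$, and it misses the couplings which deform the light cone, typical of charged higher spins and of effective theories.
In this letter, we prove universality without it.
We consider any linear system of field equations, of any spin, charge and differential order, on any background which is smooth and stationary near a bifurcate Killing horizon.
The only further condition is that a time slice be non-characteristic at the bifurcation surface.
The tunnelling rate is then exactly the Boltzmann factor at $T = \hbar\kappa / 2\pi$, and the conserved flux carries the sign which distinguishes bosons from fermions.
No WKB approximation, separation of variables or Einstein equation is used.
The result persists to all orders in arbitrary higher-derivative corrections, and an example shows that neither hypothesis can be dropped.
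\end{abstract}

\tableofcontents
\bigskip
\hrule

\section{Introduction}

Since the work of Hawking~\cite{Hawking}, a horizon of surface gravity $\kappa$ is known to radiate at the temperature $T = \hbar\kappa/2\pi$.
Black hole thermodynamics requires this number to be the same for every species: two fields with different temperatures could be used to violate the second law~\cite{Dubovsky}.
It is therefore important to know which properties of a field equation are responsible for its value.

The tunnelling methods~\cite{Srinivasan, Parikh}, reviewed in~\cite{Vanzo}, are well suited to this question because they are local.
In the complex path version, which is closely related to the earlier arguments of Damour--Ruffini and Unruh~\cite{Damour, Unruh}, an outgoing wave is continued around the horizon and the change in its modulus is compared with a Boltzmann factor.
The computation starts from the equation of a particular field, so universality has to be proved.

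Erbin and Lahoche~\cite{Erbin} gave such a proof at leading order in $\hbar$ (see also~\cite{Bhattacharya}).
They showed that neutral fields of spin $s \le 2$ obey the scalar Hamilton--Jacobi equation, on an Einstein background if $s > 1$, and they argued that the same holds for $s > 2$.
Charged fields and subleading corrections were left open.
Charged fields on the Kerr--Newman background have recently been treated at the same order by using separability, with the spin $3/2$ kept neutral~\cite{Perez}.
Corrections of higher order in $\hbar$ were proposed in~\cite{Banerjee} and disputed in~\cite{Chatterjee}.
Yale~\cite{Yale} argued that they are absent for the Klein--Gordon, Dirac-type and Yang--Mills equations, keeping the dominant terms in a near-horizon metric.
There are also rigorous results on quantum states, for fields which satisfy suitable axioms~\cite{Sewell}, for scalars~\cite{KayWald, Moretti} and for Teukolsky fields on Kerr~\cite{Hafner}.

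These tunnelling computations rely on short waves following the light cone of the metric.
This fails for a charged spin $3/2$~\cite{Velo}, for photons coupled to the curvature~\cite{Drummond} and for gravitons in Horndeski theories, where the cone need not even be quadratic~\cite{Reall}.
The responsible terms may be formally of higher order in $\hbar$, but they multiply the highest derivatives and the momentum of an outgoing wave diverges at the horizon.
Terms of this kind can change the temperature, as we shall see in an example.
In particular theories, it is known that the different cones touch at the horizon and that effective metrics share its surface gravity~\cite{Deffayet, Reall, Hollands}.
We are not aware of a corresponding result for the solutions of a general system.

The purpose of this letter is to provide it.
We show that the tunnelling rate of any linear field is exactly
\begin{equation}
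	\label{eq:main}
	\Gamma = \e^{- E_{\text{tot}} / T}, \qquad
	T = \frac{\hbar\kappa}{2\pi},
\end{equation}
where $E_{\text{tot}}$ includes the rotational and electrostatic energies, under two hypotheses: the equations are smooth and stationary up to the bifurcation surface, and a time slice is non-characteristic there.
The spin, the charges, the couplings, the order of the equations and the dimension are arbitrary, and the background need not solve any equation.
The proof has two steps.
First, the horizon symmetry acts as a boost at the bifurcation surface, and this forces the determinant of the leading part of the system to be a monomial in the two null derivatives.
Second, we invert these two derivatives order by order in the distance to the horizon, and we find that only the exponents of a free two-dimensional wave can occur, up to shifts by integers or half-integers.
A conserved current then turns this expansion into an exact relation between fluxes.
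As an application, \eqref{eq:main} holds for a charged massive spin $3/2$ on any such four-dimensional background, except where the magnetic field on the horizon takes a critical value.

The ingredients have their own history.
Boost weights were used in~\cite{Wang} to organise the ingoing solutions of general bosonic theories on planar black holes.
Scaling limits at the horizon appear in~\cite{Moretti}, and the iteration is of the kind used for Fuchsian and edge operators~\cite{Baouendi, Mazzeo} (see~\cite{Vasy} for wave equations at horizons).
What we add is the determinant argument, which makes it unnecessary to diagonalise the system or to know its characteristics, and the theorem which follows from it.

Our result concerns the modes of a linear equation on a fixed background.
We do not construct a quantum state, and we say nothing about backreaction, greybody factors, or extremal and dynamical horizons.
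The inconsistencies of interacting higher spins are not cured; we show that they do not affect the temperature.
For Lagrangians of spin $s > 2$ with auxiliary fields and generic couplings, we obtain the result to all orders in the background curvatures, and it would be interesting to check the second hypothesis at finite curvature.

In Section~\ref{sec:complex-path} we describe the background and recall the method on the simplest example.
The general theorem is proved in Section~\ref{sec:general} and applied spin by spin in Section~\ref{sec:spins}.
The existence of outgoing waves is discussed in Appendix~\ref{sec:existence}.

\section{Complex path method at a Killing horizon}
\label{sec:complex-path}

This section fixes the notation and contains no new result.
We set $\hbar = 1$ in the field equations.

The background consists of a metric in $d$ dimensions and of any gauge and matter fields.
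It is invariant under a Killing vector $K$ with a bifurcate horizon of surface gravity $\kappa > 0$, and it is smooth near the bifurcation surface $\Sigma$.\footnote{For the metric, a horizon with constant $\kappa \neq 0$ can be extended locally to a bifurcate one under mild conditions~\cite{Racz}, so $\Sigma$ need not belong to the physical spacetime. For the other fields, smoothness on $\Sigma$ is an assumption.}
Let $y$ be coordinates on $\Sigma$.
The geodesics normal to $\Sigma$ define Kruskal-type coordinates $(U, V, y)$, where $U$ and $V$ are the null components of the initial velocity.
The symmetry permutes these geodesics and boosts the normal plane, so that
\begin{equation}
	K = \kappa\, (V \pd_V - U \pd_U).
\end{equation}
We study waves in the region $V > 0$, and we write
\begin{equation}
	x = - U V, \qquad \theta = x\, \pd_x.
\end{equation}
The future horizon is at $x = 0$, the exterior at $x > 0$ and the interior at $x < 0$.

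The symmetry acts on a tensor or tensor-spinor field $\phi$ through the Lie derivative, combined with a gauge transformation if the field is charged.
On $\Sigma$, its generator $\cL$ is the sum of a boost and of a gauge rotation.
It is covariantly constant along $\Sigma$ because the symmetry preserves the connection.
Choose a frame which diagonalises it and transport this frame in parallel along the normal geodesics.
Then
\begin{equation}
	\label{eq:generator}
	(\cL \phi)_j = (K + \kappa\, w_j - i \mu)\, \phi_j.
\end{equation}
The boost weights $w_j$ belong to $s + \mathbb Z$, where $s$ is an integer for tensors and a half-integer for tensor-spinors.
The real constant $\mu$ is the charge times the potential of the horizon, and we take it to be the same for all components (see footnote~\ref{fn:sectors} for the general case).

A field of frequency $\omega$ satisfies $\cL\phi = - i \omega \phi$, that is
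\begin{equation}
	\label{eq:mode}
	\phi_j = V^{- i\nu - w_j} f_j(x, y), \qquad
	\nu = \frac{\omega - \mu}{\kappa} = \frac{E_{\text{tot}}}{\hbar\kappa}.
\end{equation}
For a rotating black hole, $\omega$ already contains the angular momentum term since $K$ generates the horizon.
Throughout the paper, $\nu$ is real and non-zero.
We call $V^{-i\nu - w} f(x, y)$ a \emph{mode of weight $w$} and $f$ its \emph{profile}.
The profile may be any distribution defined on both sides of $x = 0$.
The basic operations act as follows:
\begin{equation}
	\label{eq:table}
	\begin{array}{c|cccc}
		& \pd_U & \pd_V & U & V \\ \hline
		\text{new weight} & w - 1 & w + 1 & w + 1 & w - 1 \\
		\text{new profile} & - \pd_x f & (\theta - i\nu - w) f & - x f & f
	\end{array}
\end{equation}

Consider first a massless scalar in two dimensions.
The equation $\pd_U \pd_V \phi = 0$ becomes $\pd_x (\theta - i\nu) f = 0$, whose general solution is
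\begin{equation}
	f = a + b^+ (x + i0)^{i\nu} + b^- (x - i0)^{i\nu}.
\end{equation}
The constant is the ingoing wave, and the other terms are the two continuations of the outgoing wave around the horizon.
The physical input of the method is that short waves crossing the horizon have positive frequency for a freely falling observer~\cite{Damour, Unruh}.
Since $\e^{ipx} = \e^{-ipVU}$, we say that a mode has \emph{positive frequency at the horizon} if, for each test function $\chi(y)$ and for some cut-off $\eta(x)$ equal to $1$ near $x = 0$,
\begin{equation}
	\label{eq:positive}
	\int \dd x\, \dd y\; \e^{-ipx}\, \eta(x) \chi(y) f(x, y) = O(|p|^{-\infty}), \qquad p \to - \infty.
\end{equation}
In the example, this sets $b^- = 0$.
For $x < 0$ one has $(x + i0)^{i\nu} = \e^{-\pi\nu} |x|^{i\nu}$, and the ratio of the squared moduli of the outgoing wave on the two sides is
\begin{equation}
	\label{eq:rate}
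	\Gamma = \e^{-2\pi\nu},
\end{equation}
which is \eqref{eq:main}.
In the Hamilton--Jacobi language, $S_{\text{out}} - S_{\text{in}} = \hbar\nu \ln(x + i0)$ acquires the imaginary part $\pi\hbar\nu$ across the horizon.

\section{Tunnelling of a general field}
\label{sec:general}

We now show that every field behaves as in this example.
Consider a linear differential system
\begin{equation}
	\label{eq:system}
	\sum_j P_{ij}\, \phi_j = 0.
\end{equation}
There may be more equations than unknowns.
One is thus free to add any consequence of the equations of motion, and for a gauge field the system is understood to include a gauge condition.
The hypotheses are the following.
\begin{description}
	\item[(H1)] The coefficients of $P$ are smooth in a neighbourhood of $\Sigma$, and $P \cL = \cL' P$, where $\cL'$ has the form \eqref{eq:generator} with weights $w'_i \in s + \mathbb Z$.

	\item[(H2)] There are integers $l_i$ and $t_j$ such that $P_{ij}$ has order at most $l_i + t_j$, and such that the following matrix $c_{ij}(y)$ has a trivial kernel: keep the terms of order $l_i + t_j$, set $U = V = 0$, and replace $\pd_\mu$ by the timelike covector $k_\mu$, with $k = \dd U + \dd V$.
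\end{description}
The first one holds for any covariant equation built smoothly from the background.
The second one says that the slice $U + V = 0$ is non-characteristic on $\Sigma$, with orders counted as in~\cite{Douglis}.
Hyperbolicity is not required.

\begin{theorem}
Assume \textup{(H1)} and \textup{(H2)}, and let $\phi$ be any solution of \eqref{eq:system} of the form \eqref{eq:mode}.
\begin{enumerate}
	\item[(i)] There are unique distributions $a_{jn}(y)$ and $b^\pm_{jn}(y)$ such that, as $x \to 0$,
	\begin{equation}
		\label{eq:expansion}
		f_j \sim \sum_{n \ge 0} a_{jn}\, x^n
			+ \sum_{n \ge 0} b^+_{jn}\, (x + i0)^{i\nu + w_j + n}
			+ \sum_{n \ge 0} b^-_{jn}\, (x - i0)^{i\nu + w_j + n}
	\end{equation}
	in the scaling sense defined below.
	Each of the three series is a formal solution of \eqref{eq:system}.

	\item[(ii)] If $\phi$ has positive frequency at the horizon, all the $b^-_{jn}$ vanish.
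	Each outgoing term at $-x < 0$ is then $\e^{-\pi\nu}$ times its value at $x$, up to a phase, and the tunnelling rate is \eqref{eq:rate}.

	\item[(iii)] Suppose in addition that $\Sigma$ is compact, and that for $x \neq 0$ the profiles are smooth with $|\theta^p \pd_y^I f_j| \le C_{p, I} |x|^{-L}$ for a fixed $L$.
	Let $J^\mu$ be a conserved current, sesquilinear in $\phi$ and its derivatives, with smooth invariant coefficients.
	Its fluxes per unit Killing time towards increasing $x$, through a surface of constant $x > 0$ or $x < 0$, are respectively
	\begin{equation}
		\label{eq:flux}
		\Phi_+ = \Phi_{\text{\upshape in}} + \Phi_{\text{\upshape out}}, \qquad
		\Phi_- = \Phi_{\text{\upshape in}} + (-1)^{2s}\, \e^{-2\pi\nu}\, \Phi_{\text{\upshape out}},
	\end{equation}
	where $\Phi_{\text{\upshape in}}$ depends only on the $a_{jn}$ and $\Phi_{\text{\upshape out}}$ only on the $b^+_{jn}$.
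\end{enumerate}
\end{theorem}

The masses and the couplings enter only the coefficients of \eqref{eq:expansion}.
They do not shift the exponents, and they produce no logarithm.

\paragraph{Scaling at the horizon}

We measure the size of a profile by its scaling degree~\cite{Steinmann}.
The argument is local in $y$, so we work over a small patch of $\Sigma$.
Let $\psi(x, y)$ be a test function, of Schwartz class in $x$ and with compact support in $y$, and set
\begin{equation}
	\langle f, \psi \rangle_\lambda
		= \int \frac{\dd x\, \dd y}{\lambda}\; \eta(x) f(x, y)\, \psi(x/\lambda, y).
\end{equation}
A change of the cut-off modifies this by $O(\lambda^\infty)$.
We write $f \in \cE_z$ if $\langle f, \psi \rangle_\lambda = O(\lambda^z)$ as $\lambda \to 0^+$ for every $\psi$.
The meaning of \eqref{eq:expansion} is that, for any $z$, the remainder is in $\cE_z$ once enough terms have been subtracted.

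A distribution is locally of finite order, hence it lies in some $\cE_z$.
Multiplication by $x$ raises $z$ by one, $\pd_x$ lowers it by one and $\pd_y$ preserves it.
Multiplication by a smooth function preserves it too, because it replaces $\psi$ by a bounded family of test functions, on which the estimate is uniform by the Banach--Steinhaus theorem.
If $h$ is homogeneous of degree $\alpha$ in $x$, then $\langle h, \psi \rangle_\lambda = \lambda^\alpha \langle h, \psi \rangle + O(\lambda^\infty)$.
Since different powers of $\lambda$ are independent, an expansion in homogeneous distributions is unique.

\begin{lemma}
\label{lem:euler}
If $(\theta - \alpha) f \in \cE_z$ and $z \neq \Re\alpha$, then $f - h \in \cE_z$ for some $h$ which is homogeneous of degree $\alpha$ in $x$.
\end{lemma}

\begin{proof}
An integration by parts gives $\lambda \pd_\lambda \langle f, \psi \rangle_\lambda = \langle \theta f, \psi \rangle_\lambda + O(\lambda^\infty)$, and therefore
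\begin{equation}
	\pd_\lambda \big( \lambda^{-\alpha} \langle f, \psi \rangle_\lambda \big) = O(\lambda^{z - \Re\alpha - 1}).
\end{equation}
If $z < \Re\alpha$, integrating from $\lambda$ to $1$ shows that $f \in \cE_z$.
If $z > \Re\alpha$, the parenthesis converges as $\lambda \to 0$, with an error $O(\lambda^{z - \Re\alpha})$.
The limit defines a distribution $h$, which is homogeneous of degree $\alpha$ because a dilation of $\psi$ amounts to a rescaling of $\lambda$.
The error estimate says that $f - h \in \cE_z$.
\end{proof}

For a mode of weight $w$, we call \emph{admissible} the terms
\begin{equation}
	\label{eq:admissible}
	a(y)\, x^n, \qquad b(y)\, (x \pm i0)^{i\nu + w + n}, \qquad n = 0, 1, 2, \ldots
\end{equation}
We say that the mode belongs to $\cF^\sigma$ if its profile is a finite sum of admissible terms plus an element of $\cE_{(\sigma + w)/2}$.
Thus $\sigma$ is the degree of the remainder in $(U, V)$.
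We always take $\sigma$ irrational, which avoids the case excluded in Lemma~\ref{lem:euler}.

\begin{lemma}
\label{lem:calculus}
Let $\phi$ be a mode of weight $w$.
\begin{enumerate}
	\item[(a)] If $\phi \in \cF^\sigma$, then $U\phi, V\phi \in \cF^{\sigma + 1}$, $\pd_y \phi \in \cF^\sigma$ and $\pd_U \phi, \pd_V \phi \in \cF^{\sigma - 1}$.
	If $r$ is a coefficient of an operator satisfying \textup{(H1)}, then $r\phi \in \cF^\sigma$, and $r\phi \in \cF^{\sigma + 1}$ when $r$ vanishes on $\Sigma$.

	\item[(b)] If $\pd_V \phi \in \cF^{\sigma - 1}$ or $\pd_U \phi \in \cF^{\sigma - 1}$, then $\phi \in \cF^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first statements are read from \eqref{eq:table}.
The only term which would not be admissible for the new weight is $(x \pm i0)^{i\nu + w}$ under $\pd_V$, and it is annihilated by $\theta - i\nu - w$.

By invariance, a coefficient satisfies $K r = \kappa n r$ for an integer $n$, hence $r = V^n r(UV, 1, y)$ for $V > 0$.
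Its Taylor series in $U$ is
\begin{equation}
	\label{eq:taylor}
	r \sim \sum_{e \ge 0} r_e(y)\, U^e V^{e + n}.
\end{equation}
Since $\pd_U^e r(0, V, y)$ is smooth at $V = 0$, no negative power of $V$ occurs.
Each term therefore preserves $\cF^\sigma$, and raises $\sigma$ by at least one unless it is the value of $r$ on $\Sigma$.
The Taylor remainder multiplies the profile by a smooth function and by an arbitrarily high power of $x$, so its contribution lies in any prescribed $\cE_z$.

(b) Let $z = (\sigma + w)/2$.
Suppose first that $\pd_V \phi \in \cF^{\sigma - 1}$.
The operator $\theta - i\nu - w$ multiplies $x^n$ by $n - i\nu - w$ and $(x \pm i0)^{i\nu + w + 1 + n}$ by $n + 1$.
These numbers do not vanish, so every admissible term of weight $w + 1$ is the image of an admissible term of weight $w$.
After subtracting the latter from $f$, we have $(\theta - i\nu - w) f \in \cE_z$.
By Lemma~\ref{lem:euler}, $f$ is homogeneous of degree $i\nu + w$ up to an element of $\cE_z$.
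This degree is not an integer, so the homogeneous part is a combination of $(x \pm i0)^{i\nu + w}$~\cite[sec.~3.2]{Hormander}, and it is admissible.

Suppose now that $\pd_U \phi \in \cF^{\sigma - 1}$.
Every admissible term of weight $w - 1$ has a primitive which is admissible of weight $w$, because $i\nu + w + n \neq 0$.
After subtracting these, $\pd_x f \in \cE_{z - 1}$, hence $\theta f \in \cE_z$.
Thus $f - h \in \cE_z$ with $h$ of degree $0$.
If $z < 0$, then $h \in \cE_z$ and we are done.
If $z > 0$, then $\pd_x h$ has degree $-1$ and lies in $\cE_{z - 1}$, so it vanishes.
Hence $h = a(y)$ is admissible.
\end{proof}

\paragraph{Exponents}

We prove (i).
By (H2), after shrinking the patch, we can select as many equations as there are unknowns in such a way that $\det c \neq 0$.
Write this square system as $P = P^0 + R$.
Here $P^0_{ij}$ collects the terms with exactly $l_i + t_j$ derivatives in $U$ and $V$, with their coefficients evaluated on $\Sigma$.

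A term $\pd_U^p \pd_V^{p'}$ of $P^0_{ij}$ has a coefficient which depends only on $y$, and it maps the weight $w_j$ to $w'_i$.
This gives two conditions,
\begin{equation}
	p + p' = l_i + t_j, \qquad p' - p = w'_i - w_j,
\end{equation}
so $P^0_{ij}$ is a single monomial, with coefficient $c_{ij}(y)$.
Moreover, each of $p$ and $p'$ is the sum of a number attached to the row and of a number attached to the column.
The entries of $P^0$ commute, and all the terms of its determinant contain the same derivatives:
\begin{equation}
	\label{eq:determinant}
	\det P^0 = \det c(y)\; \pd_U^{N_U} \pd_V^{N_V}, \qquad
	N \equiv N_U + N_V = \sum_i l_i + \sum_j t_j.
\end{equation}
This identity replaces the reduction to the Hamilton--Jacobi equation.
Let $Q$ be the adjugate matrix of $P^0$ divided by $\det c$.
Its entry $Q_{ji}$ is zero or a monomial of order $N - l_i - t_j$, and
\begin{equation}
	\label{eq:master}
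	\pd_U^{N_U} \pd_V^{N_V} \phi = Q\, (P\phi - R\phi).
\end{equation}

Assume that $\phi_j \in \cF^{\sigma + t_j}$ for all $j$, which is true if $\sigma$ is sufficiently negative.
A term of $R_{ij}$ either has fewer than $l_i + t_j$ derivatives in $U$ and $V$, or has a coefficient which vanishes on $\Sigma$.
Lemma~\ref{lem:calculus}(a) gives
\begin{equation}
	(R\phi)_i \in \cF^{\sigma + 1 - l_i}, \qquad
	(Q R \phi)_j \in \cF^{\sigma + 1 + t_j - N}.
\end{equation}
Using $P\phi = 0$ in \eqref{eq:master} and applying Lemma~\ref{lem:calculus}(b) $N$ times, we obtain $\phi_j \in \cF^{\sigma + 1 + t_j}$.
By induction, $\phi_j$ lies in every $\cF^\sigma$, which is \eqref{eq:expansion}.
Finally, none of the operators in \eqref{eq:system} mixes the three types of terms.
Since the expansion of $P\phi = 0$ is unique, each series solves all the equations, including those which were not selected.

\paragraph{Positive frequency}

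We prove (ii).
Take
\begin{equation}
	\psi(x, y) = \chi(y) \int \dd p\; \e^{-ipx}\, u(p),
\end{equation}
where $u$ is smooth with compact support in $p < 0$.
By \eqref{eq:positive}, $\langle f_j, \psi \rangle_\lambda = O(\lambda^\infty)$, so each homogeneous part of \eqref{eq:expansion} annihilates $\psi$.
The Fourier transforms of $x^n$ and of $(x + i0)^\alpha$ vanish for $p < 0$.
That of $(x - i0)^\alpha$ is a non-zero multiple of $|p|^{-\alpha - 1}$ there when $\alpha$ is not an integer~\cite[sec.~7.1]{Hormander}.
As $\chi$ and $u$ are arbitrary, $b^-_{jn} = 0$.

\paragraph{Fluxes and statistics}

We prove (iii).
In order to multiply two expansions, we need them to hold pointwise.
On each side of the horizon, repeat the proof of (i) with smooth coefficients in \eqref{eq:admissible}, with $|x|$ in place of $x \pm i0$, and with $\cE_z$ replaced by the functions such that all $\theta^p \pd_y^I f$ are $O(|x|^z)$.
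Lemma~\ref{lem:euler} becomes the integration of an ordinary first-order equation, the rest is unchanged, and the assumed bound starts the induction.
Testing with functions supported on one side identifies the result with \eqref{eq:expansion}.
The latter thus has smooth coefficients, holds pointwise for $x \neq 0$ and can be differentiated.

The flux is the integral over $y$ of a sesquilinear differential expression in $f$, whose coefficients are smooth across $x = 0$.
By conservation and stationarity, it is constant on each side.
It is therefore equal to the $x^0$ term of its own expansion.
The products of an ingoing and of an outgoing term contain $|x|^{\pm i\nu}$ and do not contribute.
The ingoing terms give the same power series on both sides, and its constant term is $\Phi_{\text{in}}$.
Since $w_j - s$ is an integer, the outgoing series and its derivatives are equal to $(x + i0)^{i\nu + s}$ times Laurent series in $x$ which are the same on both sides.
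Their contribution is $|(x + i0)^{i\nu + s}|^2 \Lambda(x)$ for a single Laurent series $\Lambda$, and
\begin{equation}
	\big| (x + i0)^{i\nu + s} \big|^2 = x^{2s} \times
	\begin{cases}
		1 & x > 0, \\
		(-1)^{2s}\, \e^{-2\pi\nu} & x < 0.
	\end{cases}
\end{equation}
Calling $\Phi_{\text{out}}$ the constant term of $x^{2s} \Lambda(x)$ gives \eqref{eq:flux}, and completes the proof of the theorem.

A current of the required type exists whenever the equations derive from a real quadratic action, and it defines the norm of the modes.
Take $\nu > 0$ and $\Phi_{\text{out}} \neq 0$.
In the interior, $x$ decreases towards the future, so the partner of the outgoing wave carries the norm $-(-1)^{2s} \Gamma\, \Phi_{\text{out}}$ per unit time.
In the usual interpretation~\cite{Damour, Sannan}, the mean number of particles is the modulus of this norm divided by the total one:
\begin{equation}
	\bar n = \frac{\Gamma}{1 - (-1)^{2s}\, \Gamma} = \frac{1}{\e^{E_{\text{tot}}/T} - (-1)^{2s}}.
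\end{equation}
The Bose--Einstein and Fermi--Dirac distributions are thus selected by the boost weights, whatever the action.

\paragraph{Higher-derivative corrections}

The highest derivatives of a truncated effective theory often have degenerate coefficients, and (H2) may fail for the truncated equation.
This does not matter if they are treated as perturbations.
Let
\begin{equation}
	P = \sum_{n \ge 0} \varepsilon^n P_{(n)}, \qquad
	\phi = \sum_{n \ge 0} \varepsilon^n \phi_{(n)}
\end{equation}
be formal series with $P\phi = 0$, where all the $\phi_{(n)}$ have the form \eqref{eq:mode}.
Suppose that each $P_{(n)}$ satisfies (H1), with the same weights, and that $P_{(0)}$ satisfies (H2).
The orders of the corrections are arbitrary.
\emph{Then the theorem holds at every order in $\varepsilon$.}

Indeed, the induction based on \eqref{eq:master} only requires the components of $P\phi$ to lie in every $\cF^\sigma$.\footnote{\label{fn:sectors}This remark also covers multiplets with several values of $\mu$, as for a non-abelian gauge field. A coefficient which couples two of them satisfies $Kr = \kappa n r$ with a non-real $n$, so smoothness forces its series \eqref{eq:taylor} to vanish. The matrix $c$ is then block diagonal, the mixing terms lie in every $\cE_z$, and the theorem applies to each block with its own $\nu \neq 0$.}
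If this is true of $\phi_{(0)}, \ldots, \phi_{(n - 1)}$, then by Lemma~\ref{lem:calculus}(a) it is true of
\begin{equation}
	P_{(0)} \phi_{(n)} = - \sum_{n' = 1}^n P_{(n')} \phi_{(n - n')},
\end{equation}
and hence of $\phi_{(n)}$.
The proofs of (ii) and (iii) then apply order by order.
A correction to the temperature would appear as a term $x^{i\nu + w + n} \ln x$, and there is none.
If the background itself depends on $\varepsilon$, one expands at fixed $\nu$ in the coordinates of Section~\ref{sec:complex-path}, and the $\kappa$ in \eqref{eq:main} is that of the corrected metric.

\paragraph{Necessity of the hypotheses}

For $0 < \beta < 1$, consider the stationary scalar equation
\begin{equation}
	\label{eq:counter}
	\pd_U \pd_V \phi + \beta\, \pd_U \Big( \frac{U}{V}\, \pd_U \phi \Big) = 0.
\end{equation}
It is smooth across the future horizon, and the slice $U + V = 0$ is non-characteristic, with symbol $1 - \beta$.
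However, (H1) fails at $V = 0$.
After multiplication by $V$, the equation satisfies (H1), but its second-order coefficients vanish on $\Sigma$ and (H2) fails.
The profile obeys $\pd_x \big( (1 + \beta)\theta - i\nu \big) f = 0$, so the outgoing wave and the temperature are
\begin{equation}
	f = (x + i0)^{i\nu/(1 + \beta)}, \qquad
	T = (1 + \beta)\, \frac{\hbar\kappa}{2\pi}.
\end{equation}
Neither hypothesis can thus be removed.
In particular, it is not enough that the cone of the field touches the light cone on the future horizon, since this is the case for \eqref{eq:counter}.

\section{Tunnelling of charged higher spins}
\label{sec:spins}

It remains to check (H2), which is a problem of linear algebra on $\Sigma$.
We take $t_j = 0$, so that $l_i$ is the order of the $i$th equation, and $d \ge 3$.
The derivative $D_\mu$ contains the Levi-Civita and gauge connections, with $[D_\mu, D_\nu] = - i q F_{\mu\nu}$ on a scalar.
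We shall use the following consequence of boost invariance: on $\Sigma$, an invariant tensor $X_{\mu\nu}$ has no mixed normal--tangent components, and its symmetric part restricted to the normal plane is a multiple $X_\perp$ of the metric.

\paragraph{Spins $0$ and $1/2$}

The symbols of the Klein--Gordon and Dirac operators are proportional to $k^2$ and $\slashed k$, and both are invertible.
The theorem holds for any mass, any charge and any couplings of lower order, such as Pauli or Yukawa terms.

\paragraph{Spin $1$}

Consider the equation
\begin{equation}
	- D^\nu (D_\nu A_\mu - D_\mu A_\nu) + m^2 A_\mu + X_\mu{}^\nu A_\nu = 0,
\end{equation}
where $X$ contains the magnetic moment and the curvature couplings.
The kernel of its symbol consists of the vectors $A_\mu = k_\mu \epsilon$.
We add to the system the divergence of the equation, which is of first order.
In it, the kinetic term gives a commutator acting on $D_\nu A_\mu - D_\mu A_\nu$, whose symbol vanishes on this kernel.
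The other terms give $(m^2 + X_\perp) k^2 \epsilon$.
Hence (H2) holds if $m^2 + X_\perp \neq 0$.
A magnetic moment is antisymmetric and does not enter this condition.

For the photon, one adds instead the Lorenz condition, which gives $k^2 \epsilon$.
Since (H2) is an open condition, it survives any sufficiently small change in the coefficients of highest order.
This covers the birefringent equations of~\cite{Drummond} at finite weak coupling.

\paragraph{Spin $3/2$}

The charged Rarita--Schwinger equation can be written as
\begin{equation}
	\label{eq:rarita}
	\gamma^{\mu\nu\rho} D_\nu \psi_\rho - m\, \gamma^{\mu\nu} \psi_\nu
		= \gamma^{\mu\nu\rho} \cD_\nu \psi_\rho = 0, \qquad
	\cD_\mu = D_\mu + \frac{m}{d - 2}\, \gamma_\mu,
\end{equation}
in the conventions of~\cite{Freedman}.
Decompose $\psi_\rho = k_\rho \epsilon + \psi'_\rho$ with $k^\rho \psi'_\rho = 0$.
If the symbol vanishes on $\psi_\rho$, its components orthogonal to $k$ give $\gamma^{\mu\rho} \psi'_\rho = 0$, with indices restricted to this orthogonal space.
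Contracting with $\gamma_\mu$ gives $\gamma^\rho \psi'_\rho = 0$, and then $\psi'_\rho = 0$.
The kernel is therefore $\psi_\rho = k_\rho \epsilon$.

Next, we act with $\cD_\mu$ on \eqref{eq:rarita}.
Since $\gamma_\mu \gamma^{\mu\nu\rho} = \gamma^{\mu\nu\rho} \gamma_\mu$, the result is $\frac12 \gamma^{\mu\nu\rho} [\cD_\mu, \cD_\nu] \psi_\rho$.
With $G_{\mu\nu}$ the Einstein tensor, the identities
\begin{equation}
	\gamma^{\mu\nu\rho} R_{\mu\nu ab} \gamma^{ab} = 4\, G^{\rho\sigma} \gamma_\sigma, \qquad
	\gamma^{\mu\nu\rho} \gamma_{\mu\nu} = - (d - 1)(d - 2)\, \gamma^\rho
\end{equation}
and $R_{[\mu\nu\rho]\sigma} = 0$ lead to the known algebraic constraint~\cite{Velo, Deser}
\begin{equation}
	C^\rho \psi_\rho = 0, \qquad
	C^\rho = \frac12\, G^{\rho\sigma} \gamma_\sigma
		- \frac{d - 1}{d - 2}\, m^2 \gamma^\rho
		- \frac{iq}{2}\, F_{\mu\nu} \gamma^{\mu\nu\rho}.
\end{equation}
On a general background it does not reduce to $\gamma^\rho \psi_\rho = 0$, which is why the reduction to a Dirac equation is limited to neutral fields on Einstein spaces.
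Here we only need $C^\rho k_\rho$ to be invertible on $\Sigma$.
The electric field drops out because three normal indices cannot be antisymmetrised, and
\begin{equation}
	C^\rho k_\rho = \Big( \frac12\, G_\perp - \frac{d - 1}{d - 2}\, m^2 - \frac{iq}{2}\, F_{AB} \gamma^{AB} \Big) \slashed k,
\end{equation}
where $A, B$ are tangent to $\Sigma$.
For $d = 4$, the last term in the parenthesis has eigenvalues $\pm q \mathcal B$, with $\mathcal B$ the magnetic field through the horizon.
Hence (H2) holds wherever
\begin{equation}
	\label{eq:critical}
	|3 m^2 - G_\perp| \neq 2\, |q \mathcal B|.
\end{equation}
For $G_\perp = 0$, the excluded value is the critical field of~\cite{Velo}.
The temperature is universal on both sides of it, even though the propagation can be acausal.
On an electrically charged Reissner--Nordstr\"om black hole, $\mathcal B = 0$ and $G_\perp < 0$, so \eqref{eq:critical} holds for every mass and charge.

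\paragraph{Spin $2$}

Let $\delta R_{\mu\nu}$ be the variation of the Ricci tensor under $\delta g_{\mu\nu} = h_{\mu\nu}$.
The equation of~\cite{Buchbinder}, used in~\cite{Erbin} on Einstein spaces, reads
\begin{equation}
	\label{eq:spin2}
	\mathcal K_{\mu\nu}
		- \frac{2\xi}{d}\, R\, h_{\mu\nu}
		- \frac{1 - 2\xi}{d}\, R\, h\, g_{\mu\nu}
		+ m^2 (h_{\mu\nu} - h\, g_{\mu\nu}) = 0,
\end{equation}
with $\mathcal K_{\mu\nu} = 2\, \delta R_{\mu\nu} - g_{\mu\nu} g^{\rho\sigma} \delta R_{\rho\sigma}$.
When it reduces to a wave equation, as in these references, (H2) is immediate.
Consider now a general background.
The symbol of $\mathcal K$ vanishes if and only if that of $\delta R_{\mu\nu}$ does, that is
\begin{equation}
	k^2 h_{\mu\nu} = k_\mu k^\rho h_{\rho\nu} + k_\nu k^\rho h_{\rho\mu} - k_\mu k_\nu h.
\end{equation}
The kernel is thus $h_{\mu\nu} = k_\mu \zeta_\nu + k_\nu \zeta_\mu$.
The variation of the contracted Bianchi identity gives
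\begin{equation}
	\nabla^\mu \mathcal K_{\mu\nu} = 2 R_{\nu\rho} \Big( \nabla_\mu h^{\mu\rho} - \frac12 \nabla^\rho h \Big)
		+ \text{terms without derivatives of $h_{\mu\nu}$}.
\end{equation}
The divergence of \eqref{eq:spin2} is therefore of first order, and its symbol on the kernel is
\begin{equation}
	2 k^2 S_\nu{}^\rho \zeta_\rho + \hat m^2 \big( k^2 \zeta_\nu - k_\nu k^\rho \zeta_\rho \big), \qquad
	\hat m^2 = m^2 + \frac{2 (1 - \xi)}{d}\, R,
\end{equation}
where $S_{\mu\nu}$ is the traceless Ricci tensor.
On $\Sigma$, this map equals $2 k^2 S_\perp$ on the direction of $k$, and $k^2 (2 S + \hat m^2)$ on the orthogonal space.
Hence (H2) holds if $S_\perp \neq 0$ and if $- \hat m^2 / 2$ is not an eigenvalue of $S$.
The theorem then applies to all the modes, including the additional one which propagates on a non-Einstein background.
A charge adds to the divergence first-order terms proportional to $q F_{\mu\nu}$, so the conclusion persists when these are small enough.

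For the graviton, one adds the harmonic gauge condition, whose symbol on the kernel is $k^2 \zeta_\nu$.
Thus (H2) holds for the perturbations of Einstein gravity, alone or minimally coupled to a scalar.
By openness, it also holds in Lovelock and Horndeski theories whenever the solution is weakly coupled on $\Sigma$.
All the polarisations found in~\cite{Reall}, including those on the quartic cone, therefore have the same temperature.

\paragraph{Higher spins}

Let $\phi$ be in any finite-dimensional representation of the Lorentz and gauge groups, possibly of mixed symmetry.
If its equations include one of
\begin{equation}
	(- D^\mu D_\mu + Y^\mu D_\mu + X)\, \phi = 0, \qquad
	(\slashed D + X)\, \phi = 0,
\end{equation}
with arbitrary smooth invariant matrices $X$ and $Y^\mu$, then (H2) holds regardless of the other constraints.
This covers exactly the higher-spin equations considered in~\cite{Erbin}, their charged versions, and the chiral massive fields of~\cite{Ochirov}, which describe any spin on an arbitrary four-dimensional background.

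Finally, consider a massive field described by a Lagrangian with auxiliary fields~\cite{Singh}.
In flat space, covariant differential combinations of the equations set the auxiliary fields to zero and yield the Klein--Gordon equation for the others.
In particular, they yield $(- \Box + m^2) \phi = 0$ for all the components.
Couple the Lagrangian to a background in any way, and form the same combinations with covariant derivatives.
The result is
\begin{equation}
	(- D^\mu D_\mu + m^2 + Z)\, \phi = 0,
\end{equation}
where $Z$ is an invariant differential operator, each term of which contains a curvature, a field strength or a non-minimal coupling.
Its order may exceed two.
In the effective theory, each of these factors counts as a positive power of $\varepsilon$.
The result of Section~\ref{sec:general} on higher-derivative corrections then gives \eqref{eq:main} to all orders in this expansion, for every spin.

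\appendix

\section{Existence of the outgoing wave}
\label{sec:existence}

The theorem describes all the modes but does not assert that there are any, and an overdetermined system may have none.
We show here that, on an analytic background, a determined system has outgoing modes, and that the complex path is then a true analytic continuation.

\begin{proposition}
Assume \textup{(H1)} and \textup{(H2)}, with coefficients which are analytic near a point $y_0$ of $\Sigma$.
\begin{enumerate}
	\item[(a)] Suppose that an outgoing series is a formal solution, and that its coefficients $b^+_{jn}$ are holomorphic on a common complex neighbourhood of $y_0$.
	Then it converges near $(0, y_0)$ to an exact positive-frequency solution $f_j = (x + i0)^{i\nu + w_j} h_j(x, y)$, with $h_j$ analytic.

	\item[(b)] If the system is square and $N_V \ge 1$, there are non-zero solutions of this type, which depend on at least one arbitrary analytic function of $y$.
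\end{enumerate}
\end{proposition}

\begin{proof}
(a) An outgoing term of weight $w$ is a monomial $b(y) (-U + i0)^{i\nu + w + n} V^n$, of real degree $w + 2n$.
Shift the integers in (H2) so that $t_j \ge 0$, and fix a sufficiently negative $\sigma_0 \in s + \mathbb Z$.
For $\ell \ge 0$, let $\phi_{j, \ell}(y)$ be the coefficient of the monomial of degree $\sigma_0 + t_j + \ell$ in $\phi_j$, or zero if there is none.
We call $\ell$ the level; note that $n = \ell/2 + O(1)$.

The operator $(QR)_{ji}$ in \eqref{eq:master} has order at most $N + t_i - t_j$.
Expand it in terms $r(y)\, U^e V^{e'} \pd_U^p \pd_V^{p'} \pd_y^I$.
Such a term relates $\phi_{j, \ell}$ to $\phi_{i, \ell - g}$, where
\begin{equation}
	g = N + t_i - t_j - p - p' + e + e'.
\end{equation}
The definition of $R$ gives $g \ge 1$, and the bound on the order gives $g \ge |I| + e + e'$.
For each $g$ the number of terms is bounded, since invariance fixes $e - e'$.
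By analyticity, $|r| \le C^g$ on a small polydisc around $y_0$.

Let $\delta(y) \le 1$ be the distance to the boundary of this polydisc, and introduce the Nagumo norms $\|u\|_\ell = \sup \delta^\ell |u|$.
Cauchy's inequality on a disc of radius $\delta/(\ell + 1)$ gives $\|\pd_y u\|_{\ell + 1} \le 3 (\ell + 1) \|u\|_\ell$.
As $g \ge |I|$, it follows that
\begin{equation}
	\| \pd_y^I \phi_{i, \ell - g} \|_\ell \le (3\ell)^{|I|}\, \| \phi_{i, \ell - g} \|_{\ell - g}.
\end{equation}
The derivatives $\pd_U^p \pd_V^{p'}$ produce a factor of at most $C \ell^{p + p'}$.
For large $\ell$, the left-hand side of \eqref{eq:master} produces a factor of modulus at least $\ell^N / C$.
Set $A_\ell = \max_j (\ell + 1)^{t_j} \|\phi_{j, \ell}\|_\ell$.
Using $p + p' + |I| \le N + t_i - t_j$ and $\ell + 1 \le (g + 1)(\ell - g + 1)$, and increasing $C$, we find for large $\ell$
\begin{equation}
	A_\ell \le \sum_{g = 1}^\ell C^g A_{\ell - g}.
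\end{equation}
By induction, $A_\ell \le C' (2C)^\ell$.
The series thus converges for small $|x|$ on a smaller polydisc.
Its sum solves all the equations, and it satisfies \eqref{eq:positive} because it is a boundary value from the upper half of the $x$-plane.

(b) Let $n_0$ be the number of components.
By \eqref{eq:determinant}, $\det Q$ is non-zero and contains $(n_0 - 1) N_V < n_0 N_V$ factors of $\pd_V$.
Hence some entry $Q_{ji}$, non-zero at $y_0$, contains only $p' < N_V$ of them.
We look for a solution $\phi = Q \chi$, where $\chi_i$ has weight $\tilde w_i = w'_i + N_U - N_V$.
The equation becomes
\begin{equation}
	\pd_U^{N_U} \pd_V^{N_V} \chi = - R Q \chi.
\end{equation}
Define the levels of $\chi$ as above, with $- l_i$ in place of $t_j$.
At the lowest level, take a single non-zero component
\begin{equation}
	\chi_i = b(y)\, (-U + i0)^{i\nu + \tilde w_i + p'}\, V^{p'},
\end{equation}
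with $b$ an arbitrary analytic function.
It is annihilated by $\pd_V^{N_V}$.
At each higher level, the right-hand side involves only lower levels.
The equation can be solved because $\pd_U$ and $\pd_V$ are surjective on outgoing terms, as shown in the proof of Lemma~\ref{lem:calculus}.
All the coefficients obtained in this way are holomorphic on the same polydisc.
The lowest level of $\phi_j$ is $Q_{ji} \chi_i$, which is non-zero if $b$ is.
Thus $\phi$ is a non-zero formal solution, and it converges by (a).
\end{proof}

\end{document}
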